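\documentclass[reqno]{amsart}

\usepackage{a4wide}
\usepackage{mathtools,amssymb,esint}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{{\rm T}}
\newcommand{\X}{{\rm X}}
\newcommand{\lip}{{\rm lip}}
\newcommand{\sfd}{{\sf d}}
\renewcommand{\d}{{\mathrm d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\mm}{\mathfrak m}
\newcommand{\ppi}{{\boldsymbol\pi}}
\renewcommand{\b}{\boldsymbol b}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{Infinitesimal Hilbertianity up to a change of distance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We prove that every complete doubling metric measure space with a Poincar\'e
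inequality becomes universally infinitesimally Hilbertian after a quasisymmetric
change of distance. The change keeps the measure, the Poincar\'e inequality and the
tangent bundle, and its distortion exceeds the bi-Lipschitz one by an arbitrarily
slowly growing factor. Moreover, the new distance can be required to induce any given
bounded measurable conformal structure. We also show that the result is sharp: every
such space of analytic dimension at least two has a deformation of the same kind
for which no bi-Lipschitz equivalent distance has Euclidean tangent norms.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
\paragraph{\it General overview}\ \
A metric measure space is \emph{infinitesimally Hilbertian} if its Sobolev space
\(W^{1,2}\) is Hilbert \cite{Gig15}. A metric space is \emph{universally
infinitesimally Hilbertian} if this happens for every Radon measure. Le Donne,
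Lu\v{c}i\'c and Pasqualetto \cite{LDLP23} proved that sub-Riemannian manifolds have
the latter property. So do spaces with curvature bounds of \(\rm CAT\), Alexandrov or
\({\rm RCD}(K,N)\) type \cite{DMGPS21,NZPS25}, and metric surfaces with Euclidean
tangents \cite{LS26}.

It is natural to ask how restrictive the property is. Every sub-Finsler distance is
bi-Lipschitz equivalent to a sub-Riemannian one, so in the smooth setting it can
always be achieved by a bounded change of distance. On a doubling space with a
Poincar\'e inequality, Cheeger \cite{Che99} constructed a tangent bundle of finite
rank, which always carries a measurable scalar product comparable to its norm.
This scalar product gives a Dirichlet form, but it need not come from any distance.
Indeed, even in \(\R^k\) a measurable Riemannian metric is in general not recovered
from the distance it induces \cite{Stu97,KSZ14}, and that distance can fail to be
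infinitesimally Hilbertian \cite{Ryb25}. In this paper we determine how much the
distance has to be changed:
\[\begin{gathered}
\text{Every PI space is almost bi-Lipschitz to a universally infinitesimally Hilbertian one,}\\
\text{and the word `almost' cannot be removed.}
\end{gathered}\]

\paragraph{\it Outline of the paper}\ \
Fix \(p\in(1,\infty)\). By a \emph{PI space} we mean a complete geodesic space
\((\X,\sfd)\), not reduced to a point, with a doubling measure \(\mm\) such that for
some \(C,\tau\geq1\)
\[
\fint_{B_r(x)}|f-f_{B_r(x)}|\,\d\mm\leq Cr\bigg(\fint_{B_{\tau r}(x)}h^p\,\d\mm\bigg)^{1/p}
\]
for all balls, all locally bounded Borel functions \(f\), and all upper gradients
\(h\) of \(f\). Being geodesic is no restriction, up to a bi-Lipschitz change of
distance. Carnot groups and compact sub-Finsler manifolds with a smooth measure are
PI spaces for every \(p\). We denote by \(|\cdot|_x\) the norm on Cheeger's tangent
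space \(\T_x\X\); see Section \ref{s:prelim}. A \emph{Riemannian metric} on \(\X\) is
a Borel field \(g\) of scalar products on \(\T\X\) whose norms \(|\cdot|_g\) are
uniformly comparable to \(|\cdot|\). Such fields always exist.

A \emph{gauge} is a non-decreasing, unbounded function
\(\omega\colon[1,\infty)\to[1,\infty)\) with \(\omega(t)\leq\sqrt t\).
It may grow as slowly as we wish.

\begin{definition}[\(\omega\)-deformation]\label{def:deformation}
A distance \(\sfd'\) on a PI space \((\X,\sfd,\mm)\) is an
\emph{\(\omega\)-deformation} of \(\sfd\) provided the following hold:
\begin{itemize}
\item[\(\rm i)\)] There is \(C\geq1\) such that, whenever \(x\notin\{y,z\}\),
\[
\frac{\sfd'(x,y)}{\sfd'(x,z)}\leq C\,t\,\omega\big(\max\{t,1/t\}\big),
\quad\text{ where }t\coloneqq\frac{\sfd(x,y)}{\sfd(x,z)}.
\]
\item[\(\rm ii)\)] \((\X,\sfd',\mm)\) is a PI space, with the same exponent \(p\).
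\item[\(\rm iii)\)] There are closed sets \(F_0\subseteq F_1\subseteq\ldots\) covering
\(\mm\)-almost all of \(\X\), and constants \(C_j\), such that
\(C_j^{-1}\sfd(x,y)\leq\sfd'(x,y)\leq C_j\,\sfd(x,y)\) for all \(x\in F_j\) and \(y\in\X\).
\end{itemize}
\end{definition}

By i), the two distances are quasisymmetrically equivalent; with a bounded
\(\omega\), item i) would say that they are bi-Lipschitz equivalent. By iii), they
have the same tangent bundle (Remark \ref{rmk:same_bundle}), on which \(\sfd'\)
induces a second norm \(|\cdot|'\). The main result of the paper is:

\begin{theorem}[Realisation theorem]\label{thm:main}
Let \((\X,\sfd,\mm)\) be a PI space, \(g\) a Riemannian metric on it, and \(\omega\)
a gauge. Then there exists an \(\omega\)-deformation \(\sfd'\) of \(\sfd\) such that
\((\X,\sfd')\) is universally infinitesimally Hilbertian and
\begin{equation}\label{eq:conformal}
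|v|'_x=w(x)\,|v|_{g(x)}\quad\text{ for }\mm\text{-a.e.\ }x\in\X\text{ and every }v\in\T_x\X.
\end{equation}
Here \(w\geq1\) is a weight all of whose positive powers are Muckenhoupt \(A_1\)
weights. Moreover, \((\X,\sfd',w^s\mm)\) is a PI space for every \(s\in\R\). If
\(\mm\) is Ahlfors \(Q\)-regular for \(\sfd\), then so is \(w^Q\mm\) for \(\sfd'\).
\end{theorem}

The gauge cannot be taken bounded, even if one leaves \(g\) free and only asks for
Hilbertianity with respect to \(\mm\). Counterexamples are found arbitrarily close
to any space of dimension at least two:

\begin{theorem}[Sharpness]\label{thm:sharp}
Let \((\X,\sfd,\mm)\) be a PI space with \(\dim\T_x\X\geq2\) for \(\mm\)-a.e.\ \(x\)
in some non-empty open set. Let \(\omega\) be a gauge and \(\eps>0\). Then there
exists an \(\omega\)-deformation \(\sfd'\) of \(\sfd\) such that:
\begin{itemize}
\item[\(\rm i)\)] For \(\mm\)-a.e.\ \(x\), the norm \(|\cdot|'_x\) is within a factor
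\(1+\eps\) of a Euclidean norm.
\item[\(\rm ii)\)] If \(\sfd''\) is any distance that is bi-Lipschitz equivalent to
\(\sfd'\), then its norm \(|\cdot|''_x\) is non-Euclidean on a set of positive
\(\mm\)-measure.
\end{itemize}
If \(p\leq2\), then none of the spaces \((\X,\sfd'',\mm)\) is infinitesimally
Hilbertian, and \((\X,\sfd')\) has no bi-Lipschitz embedding into any universally
infinitesimally Hilbertian space.
\end{theorem}

Some assumption on the dimension is needed, since every norm on a line is Euclidean.
Both theorems are already of interest in Euclidean spaces. In dimension \(k\geq3\)
the measurable Riemann mapping theorem fails, and uniformly quasiconformal groups
need not be conjugate to M\"obius groups \cite{Tuk81}. Theorem \ref{thm:main} gives a
substitute with a metric target:

\begin{corollary}\label{cor:Beltrami}
Let \(k\geq2\) and let \(g\) be a Borel Riemannian metric on \(\R^k\) or
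\(\mathbb S^k\), uniformly comparable to the standard one. Then there is a geodesic,
Ahlfors \(k\)-regular, universally infinitesimally Hilbertian distance \(\sfd'\),
quasisymmetrically equivalent to the standard one, such that
\[
\sfd'(x,\exp_xv)=w(x)\,|v|_{g(x)}+o(|v|)\quad\text{ for a.e.\ }x,
\]
for some weight \(w\geq1\). In particular, for each uniformly quasiconformal group on
\(\mathbb S^k\) there is such a distance for which all elements of the group have
linear dilatation \(1\) almost everywhere.
\end{corollary}

\begin{corollary}\label{cor:plane}
There is a geodesic, Ahlfors \(2\)-regular distance on \(\R^2\), quasisymmetrically
equivalent to the Euclidean one, such that no bi-Lipschitz equivalent distance is
infinitesimally Hilbertian with respect to its Hausdorff measure \(\mathcal H^2\).
\end{corollary}

The proofs rest on the following ingredients:
\begin{itemize}
\item[\(\rm a)\)] A length-preserving map into \(\ell^2\) induces an isometric
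embedding of derivations, whatever the measure is (Proposition \ref{prop:embedding}).
\item[\(\rm b)\)] If a distance is rescaled by a fixed factor on each member of a very
thin nested sequence of open sets, the result is an \(\omega\)-deformation
(Proposition \ref{prop:deformation}).
\item[\(\rm c)\)] Outside a set of small measure, a bounded field of scalar products
is the pull-back of the scalar product of \(\ell^2\) by a Lipschitz map
(Lemma \ref{lem:Nash}). Repeating this on the exceptional set, each time with a larger
multiple of \(g\), gives Theorem \ref{thm:main}.
\item[\(\rm d)\)] For Theorem \ref{thm:sharp} we shrink the distance transversally in
nested thin tubes. For a distance with Euclidean norms, the parallelogram rule forces
a definite amount of extra stretching in each generation of tubes.
\end{itemize}
\medskip
\paragraph{\it Comparison with previous works}\ \
The closest results known to us are these:
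\begin{itemize}
\item[\(\rm i)\)] Magnabosco and Rigoni \cite{MR22} construct an equivalent
infinitesimally Hilbertian distance on locally Minkowski spaces. By Theorem
\ref{thm:sharp}, this does not extend to PI spaces.
\item[\(\rm ii)\)] Schioppa \cite{Sch16} obtains strictly convex norms on derivations
by a small bi-Lipschitz change of distance. By Theorem \ref{thm:sharp}, `strictly
convex' cannot be replaced by `Euclidean'.
\item[\(\rm iii)\)] Oleinik \cite{Ole26} constructs maps into finite-dimensional
normed spaces that control the speed of almost all curves. These maps are only
piecewise Lipschitz. We need a continuous map that controls all curves.
\end{itemize}

The use of an isometric embedding of derivations is taken from
\cite{DMGPS21,LDLP23}. As in \cite{LDLP23}, it relies on an approximation of the
distance from below, which we perform by chains, in the manner of Petrunin
\cite{Pet11}. Item c) combines Nash's spirals \cite{Nas54} with the scheme of
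Alberti's Lusin-type theorem \cite{Alb91}, which was extended to PI spaces in
\cite{Dav15}; we also use Assouad's coordinates \cite{Ass83}. Deformations by weights
go back to David and Semmes \cite{DS90}. The iteration in d) is modelled on the
non-embedding arguments of Laakso \cite{Laa02} and Lang--Plaut \cite{LP01}. There the
parallelogram rule is available for all quadruples of points, while here it holds only
infinitesimally and outside an unknown null set.

\section{Differentials and derivations on metric measure spaces}\label{s:prelim}
We write \(\lip(f)(x)\coloneqq\varlimsup_{y\to x}|f(y)-f(x)|/\sfd(x,y)\), while
\(\lip_a(f)(x)\) is the limit of the Lipschitz constants of \(f\) on \(B_r(x)\) as
\(r\searrow0\). The length of a curve \(\gamma\) is \({\rm L}(\gamma)\) and its metric
speed is \(|\dot\gamma_t|\). We shall use the following known facts. They also hold
for distances that are merely bi-Lipschitz equivalent to that of a PI space.

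\begin{theorem}[\cite{Che99}, and \cite{DMR17} for iii)]\label{thm:Cheeger}
Let \((\X,\sfd,\mm)\) be a PI space. Then there are \(k\in\mathbb N\), disjoint Borel
sets \(E_i\) covering \(\mm\)-almost all of \(\X\), and Lipschitz maps
\(\varphi_i\colon\X\to\R^{k_i}\) with \(1\leq k_i\leq k\), such that:
\begin{itemize}
\item[\(\rm i)\)] For \(\mm\)-a.e.\ \(x\in E_i\), the formula
\(|\xi|_x\coloneqq\lip(\xi\circ\varphi_i)(x)\) defines a norm on \((\R^{k_i})^*\).
Any Lipschitz function \(f\) has, at \(\mm\)-a.e.\ \(x\in E_i\), a unique differential
\(\d_xf\in(\R^{k_i})^*\) such that \(\lip(f-\d_xf\circ\varphi_i)(x)=0\).
\item[\(\rm ii)\)] For every \(q\in[p,\infty)\), the minimal \(q\)-weak upper gradient
of a Lipschitz function \(f\) is \(\lip(f)=|\d f|\), and \(W^{1,q}\) is reflexive.
\item[\(\rm iii)\)] \((\varphi_i)_*(\mm|_{E_i})\ll\mathcal L^{k_i}\).
\end{itemize}
\end{theorem}

For \(x\in E_i\), the tangent space \(\T_x\X\) is \(\R^{k_i}\) with the dual norm,
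still denoted by \(|\cdot|_x\). Lipschitz functions that agree on a Borel set have the
same differential almost everywhere on it. If \(\Phi=(\Phi_a)_a\colon\X\to\ell^2\) is
\(L\)-Lipschitz, we put \(|\d\Phi(v)|^2\coloneqq\sum_a\d\Phi_a(v)^2\). Testing with
finite linear combinations of the \(\Phi_a\) gives \(|\d\Phi(v)|\leq L|v|\) almost
everywhere. The velocity of a curve at \(\gamma_t\in E_i\) is
\(\dot\gamma_t\coloneqq(\varphi_i\circ\gamma)'_t\).

By a \emph{plan} we mean a Borel probability measure \(\ppi\) on \(C([0,1],\X)\),
concentrated on absolutely continuous curves, under which the law of \(\gamma_t\) is
absolutely continuous with respect to \(\mm\) for every \(t\).

\begin{lemma}\label{lem:basic}
Let \((\X,\sfd,\mm)\) be a PI space.
\begin{itemize}
\item[\(\rm i)\)] There is an \(\mm\)-null Borel set \(N\) such that, for every
absolutely continuous curve \(\gamma\) and a.e.\ \(t\) with \(\gamma_t\notin N\), the
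metric speed of \(\gamma\) equals the norm of \(\dot\gamma_t\).
\item[\(\rm ii)\)] If \(f\) is continuous and \(\lip(f)<c\) on a Borel set \(E\), then
\(E\) is a countable union of Borel sets \(E'\), for each of which there is \(r>0\) such
that \(|f(y)-f(x)|\leq c\,\sfd(x,y)\) for all \(x\in E'\) and \(y\in B_r(x)\).
\item[\(\rm iii)\)] If \(f\) is Lipschitz and \(\lip(f)>c\geq0\) on a Borel set \(E\)
with \(\mm(E)>0\), then for some plan \(\ppi\) the set of \((\gamma,t)\) with
\(\gamma_t\in E\) and \((f\circ\gamma)'_t>c\,|\dot\gamma_t|\) has positive
\(\ppi\otimes\mathcal L^1\)-measure.
\end{itemize}
\end{lemma}
\begin{proof}
The norm of \(\dot\gamma_t\) is at most the metric speed, by the definition of
\(|\xi|_x\). Conversely, let \((f_l)_l\) be the distance functions from a dense
sequence. The metric speed equals \(\sup_l(f_l\circ\gamma)'_t\) for a.e.\ \(t\).
Where all the \(f_l\) are differentiable, this is \(\sup_l\d f_l(\dot\gamma_t)\), and
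\(|\d f_l|\leq1\). This gives i). Item ii) follows from the definition of \(\lip(f)\),
in any metric space. If iii) failed, then, reversing time as well, we would find that
the function equal to \(c\) on \(E\) and to \(\lip(f)\) elsewhere is a \(p\)-weak upper
gradient of \(f\) in the sense of test plans. By the equivalence of weak gradients
\cite{AGS13}, this contradicts Theorem \ref{thm:Cheeger} ii).
\end{proof}

\begin{remark}\label{rmk:same_bundle}{\rm
Let \(\sfd'\) satisfy iii) of Definition \ref{def:deformation}. A function that is
Lipschitz for one of the two distances agrees on \(F_j\) with a function that is
Lipschitz for the other one, by McShane's extension. Their difference has
\(\lip=0\) at every density point \(x\) of \(F_j\), because each \(y\) lies within
\(o(\sfd(x,y))\) of \(F_j\). Hence the two distances have the same differentials and
the same tangent bundle. The norm \(|\cdot|'_x\) is dual to
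\(\xi\mapsto\lip'(\xi\circ\varphi_i)(x)\), where \(\lip'\) is computed with \(\sfd'\).
}\end{remark}

Now let \((\X,\sfd)\) be a proper metric space and \(\mu\) any Radon measure on it.
Following \cite{DM14}, a \emph{derivation} is a linear map \(\b\) from boundedly
supported Lipschitz functions to \(L^0(\mu)\) that obeys the Leibniz rule and satisfies
\(|\b(f)|\leq G\,\lip_a(f)\) for some \(G\in L^0(\mu)\). The least such \(G\) is
denoted by \(|\b|\), and it is the essential supremum of \(\b(f)\) over all
\(1\)-Lipschitz \(f\). Derivations are local on open sets, so they extend to all
Lipschitz functions. By polynomial approximation they obey the chain rule with
\(C^1\) functions.

We call \(\b\) \emph{weakly continuous} if \(|\b|\in L^1_{loc}(\mu)\) and
\(\int\psi\,\b(f_l)\,\d\mu\to\int\psi\,\b(f)\,\d\mu\) for every boundedly supported
Lipschitz \(\psi\), whenever \(f_l\to f\) pointwise with bounded Lipschitz constants.
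We need two classes of examples:
\begin{itemize}
\item[\(\rm a)\)] The elements of \({\rm Der}^{2,2}(\X;\mu)\), i.e., the derivations
with norm and divergence in \(L^2(\mu)\), are weakly continuous. If \(|\cdot|\)
satisfies the parallelogram rule \(\mu\)-a.e.\ on \({\rm Der}^{2,2}(\X;\mu)\), then
\((\X,\sfd,\mu)\) is infinitesimally Hilbertian. For both facts, see
\cite[Section 2]{LDLP23}.
\item[\(\rm b)\)] On a PI space, a bounded Borel vector field \(v\) gives the
derivation \(\b_v(f)\coloneqq\d f(v)\). It is weakly continuous by Theorem
\ref{thm:Cheeger} ii). Clearly \(|\b_v|\leq|v|\). Equality holds: by Lemma
\ref{lem:basic} ii), the set \(\{x\in E_i:|\xi|_x<1\}\) splits into countably many
pieces on which \(\xi\circ\varphi_i\) agrees with a \(1\)-Lipschitz function, so that
\(|\b_v|\geq\xi(v)\) a.e.\ on this set.
\end{itemize}

\begin{proposition}[Embedding of derivations]\label{prop:embedding}
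Let \((\X,\sfd)\) be a proper geodesic space. Let \(\Phi\colon\X\to\ell^2\) be a
\(1\)-Lipschitz map that preserves the length of all rectifiable curves. Then, for
every Radon measure \(\mu\) and every weakly continuous derivation \(\b\),
\begin{equation}\label{eq:isometry}
|\b|^2=\sum_a\b(\Phi_a)^2\quad\mu\text{-a.e.}
\end{equation}
In particular, \((\X,\sfd)\) is universally infinitesimally Hilbertian.
\end{proposition}
\begin{proof}
Call \(H\) the square root of the right hand side. If \(c\in\ell^2\) is finitely
supported and \(|c|\leq1\), then \(c\cdot\Phi\) is \(1\)-Lipschitz. Thus
\(H\leq|\b|\).

For the converse, let \(\mathcal K\) be the set of \(1\)-Lipschitz functions \(f\) with
\(\b(f)\leq\max\{|\b|/2,H\}\) a.e. By weak continuity, \(\mathcal K\) is closed under
pointwise limits. It is also closed under maxima and minima. Indeed, the chain rule
shows that \(\b\) maps \(\frac12\big(f_1+f_2\pm\sqrt{(f_1-f_2)^2+\delta}\,\big)\) to a
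pointwise convex combination of \(\b(f_1)\) and \(\b(f_2)\), and we can let
\(\delta\searrow0\). Consider the distance
\[
\sfd_\Phi(x,y)\coloneqq\max\big\{\sfd(x,y)/2,\,|\Phi(x)-\Phi(y)|\big\}.
\]
Each function \(\sfd_\Phi(\cdot,z)\) belongs to \(\mathcal K\), being the supremum of
\(\sfd(\cdot,z)/2\) and of countably many functions \(c\cdot(\Phi-\Phi(z))\). Note that
\(\sfd/2\leq\sfd_\Phi\leq\sfd\), and that \(\sfd_\Phi\) and \(\sfd\) give the same
length to all curves.

Let \(f\) be bounded and \(1\)-Lipschitz for \(\sfd\). For \(\delta>0\) set
\[
f_\delta(x)\coloneqq\inf\bigg\{f(x_0)+\sum_{l=1}^M\sfd_\Phi(x_{l-1},x_l)\;\bigg|\;
M\geq0,\;x_M=x,\;\sfd_\Phi(x_{l-1},x_l)<\delta\text{ for all }l\bigg\}\leq f(x).
\]
On a ball \(B\) of diameter less than \(\delta\), the function \(f_\delta\) is
\(1\)-Lipschitz for \(\sfd_\Phi\). It therefore agrees on \(B\) with
\(\inf_z\big(f_\delta(z)+\sfd_\Phi(\cdot,z)\big)\in\mathcal K\), where \(z\) runs over a
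countable dense subset of \(B\). Since \(\X\) is geodesic and \(\b\) is local, we get
\(f_\delta\in\mathcal K\).

As \(\delta\searrow0\), almost optimal chains for \(f_\delta(x)\) have bounded length.
By the Arzel\`a--Ascoli theorem they subconverge to a curve \(\gamma\) ending at \(x\),
and \(\lim_\delta f_\delta(x)\geq f(\gamma_0)+{\rm L}(\gamma)\geq f(x)\). Hence
\(f\in\mathcal K\). This shows that \(|\b|\leq\max\{|\b|/2,H\}\), which is
\eqref{eq:isometry}. The last claim follows from a) above.
\end{proof}

\section{Deformations along thin sets}
\subsection{Set-up and auxiliary results}
Fix a PI space \((\X,\sfd,\mm)\), a gauge \(\omega\), and a number \(A>0\) with
\(A\neq1\). Put \(\bar A\coloneqq\max\{A,1/A\}\). By the doubling property there are
\(c_0,D>0\) such that \(\mm(B')\geq c_0t^{-D}\mm(B)\) whenever \(B'\subseteq B\) are
balls of radii \(r/t\) and \(r\), with \(t\geq1\). Choose \(t_j\geq1\) with
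\(\omega(t_j)\geq\bar A^j\), and a decreasing sequence \((\eps_j)_{j\geq0}\) with
\[
0<\eps_j<\min\big\{2^{-j^2-1},\,c_0t_j^{-D}\big\}.
\]
The symbols \(\lesssim\) and \(\simeq\) hide constants that do not depend on points or radii.

\begin{definition}[Thin filtration]
A sequence of open sets \(\X=U_0\supseteq U_1\supseteq\ldots\) is a \emph{thin
filtration} provided for every \(j\geq0\) it holds that
\begin{equation}\label{eq:thin}
\mm\big(U_{j+1}\cap B_r(x)\big)\leq\eps_j\,\mm\big(B_r(x)\big)
\quad\text{ whenever }r\geq1\text{ or }B_r(x)\not\subseteq U_j.
\end{equation}
\end{definition}

Given a thin filtration, the function \(n(x)\coloneqq\sup\{j:x\in U_j\}\) is lower
semicontinuous and finite almost everywhere. For a ball \(B=B_r(x)\) we set
\[
n(B)=n(x,r)\coloneqq\min_Bn,\qquad\rho(x,r)\coloneqq A^{n(x,r)}r,\qquad w\coloneqq A^n.
\]
Note that \(n(x,r)\nearrow n(x)\) as \(r\searrow0\).

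\begin{lemma}\label{lem:weight}
For every \(s\in\R\), and for all balls \(B'\subseteq B\) of radii \(r/t\) and \(r\)
with \(t\geq1\), we have
\begin{equation}\label{eq:weight}
\fint_Bw^s\,\d\mm\simeq A^{s\,n(B)},\qquad1\leq\bar A^{\,n(B')-n(B)}\leq\bar A\,\omega(t).
\end{equation}
In particular, \(\rho(x,2r)\simeq\rho(x,r)\) and \(\rho(x,r/t)\lesssim t^{-1/2}\rho(x,r)\).
\end{lemma}
\begin{proof}
By \eqref{eq:thin}, for every \(l\geq1\) the set \(\{n>n(B)+l\}\) occupies at most a
fraction \(\eps_l\) of \(B\). This gives the upper bound for the average of \(w^s\).
The lower bound follows from the upper bound for \(w^{-s}\), by the Cauchy--Schwarz
inequality. The second estimate is clear if \(n(B')\leq n(B)+1\). Otherwise,
\eqref{eq:thin} applies to \(B\) with \(j=n(B')-1\) and gives \(\eps_j\geq c_0t^{-D}\).
Thus \(t>t_j\), whence \(\bar A^j\leq\omega(t)\).
\end{proof}

\begin{lemma}\label{lem:weighted_length}
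Suppose \(A>1\). Then, with the infimum taken over rectifiable curves from \(x\) to \(y\),
\[
\rho\big(x,\sfd(x,y)\big)\leq\inf_\gamma\int_\gamma w\lesssim\rho\big(x,\sfd(x,y)\big).
\]
\end{lemma}
\begin{proof}
Let \(r\coloneqq\sfd(x,y)\). Any such curve has length at least \(r\) inside
\(B_r(x)\), which gives the first inequality. For the second one, fix \(\delta,M>0\).
Let \(u(z)\) be the minimum of \(M\) and of the infimum of \(\int_\gamma w\) over curves
from \(\bar B_\delta(x)\) to \(z\). Then \(w\) is an upper gradient of \(u\). Since
\(w\geq1\) is lower semicontinuous and \(\X\) is proper, \(u\) is lower semicontinuous.
Moreover, \(u\) vanishes near \(x\). If \(y\) is a Lebesgue point of \(u\), we apply the
Poincar\'e inequality to dyadic balls around \(x\) and \(y\), and Lemma
\ref{lem:weight} gives
\[
u(y)\lesssim\sum_{l\geq-1}\big(\rho(x,2^{-l}r)+\rho(y,2^{-l}r)\big)\lesssim\rho(x,r).
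\]
The bound extends to every \(y\) by lower semicontinuity. We conclude by letting
\(M\to\infty\) and then \(\delta\searrow0\), using the Arzel\`a--Ascoli theorem.
\end{proof}

\subsection{The deformation criterion}
\begin{proposition}\label{prop:deformation}
Let \((U_j)_j\) be a thin filtration. Let \(\sfd'\) be a distance on \(\X\) that has
approximate midpoints and satisfies
\begin{equation}\label{eq:comparison}
\sfd'(x,y)\simeq\rho\big(x,\sfd(x,y)\big)\quad\text{ for all }x\neq y.
\end{equation}
Then \(\sfd'\) is an \(\omega\)-deformation of \(\sfd\), and \((\X,\sfd',w^s\mm)\) is a
PI space for every \(s\in\R\). If \(\mm\) is Ahlfors \(Q\)-regular for \(\sfd\), then so
is \(w^Q\mm\) for \(\sfd'\).
\end{proposition}
\begin{proof}
Item i) of Definition \ref{def:deformation} follows from \eqref{eq:weight}, and item
iii) holds with \(F_j\coloneqq\X\setminus U_{j+1}\). By Lemma \ref{lem:weight}, for any
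\(x\) and \(R>0\) there is \(r\) with \(\rho(x,r)\simeq R\). For such \(r\), the
\(\sfd'\)-ball of centre \(x\) and radius \(R\) lies between \(B_{r/C}(x)\) and
\(B_{Cr}(x)\), for a uniform \(C\). Hence \(\sfd'\) induces the topology of \(\X\) and
is proper, thus geodesic. The same inclusions and \eqref{eq:weight} show that
\(\mu\coloneqq w^s\mm\) is doubling for \(\sfd'\), and give the claim on Ahlfors regularity.

It remains to prove the Poincar\'e inequality. A curve \(\gamma\) parametrised by
\(\sfd\)-arc length with \(\int_\gamma w<\infty\) is \(\sfd'\)-absolutely continuous.
This follows from \(\sfd'\lesssim\sfd\) if \(A<1\), and from Lemma
\ref{lem:weighted_length} if \(A>1\). Its \(\sfd'\)-speed is at most \(Cw(\gamma_t)\),
by \eqref{eq:comparison}. Therefore, if \(h\) is an upper gradient of \(f\) for
\(\sfd'\), then \(Cw(h+\delta)\) is one for \(\sfd\), for every \(\delta>0\).

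By \cite{KZ08}, \((\X,\sfd,\mm)\) supports a \((1,q)\)-Poincar\'e inequality for some
\(q\in(1,p)\), hence a \((q,q)\)-Poincar\'e inequality \cite{HK00}. Let \(B=B_r(x)\).
Letting \(\delta\searrow0\), and using H\"older's inequality and \eqref{eq:weight} in the
first and last steps, we get
\[
\fint_B|f-f_B|\,\d\mu\lesssim\bigg(\fint_B|f-f_B|^q\,\d\mm\bigg)^{\frac1q}
\lesssim r\bigg(\fint_{\tau B}(wh)^q\,\d\mm\bigg)^{\frac1q}
\lesssim\rho(x,r)\bigg(\fint_{\tau B}h^p\,\d\mu\bigg)^{\frac1p}.
\]
In view of the inclusions between balls, this is the required inequality.
\end{proof}

\section{Main result: realisation of measurable Riemannian metrics}
\subsection{A Lusin-type Nash lemma}
Let \(k\) be as in Theorem \ref{thm:Cheeger} and put \(L_0\coloneqq\sqrt{8k}\).

\begin{lemma}\label{lem:Nash}
Let \(O\) be a bounded open subset of a PI space and let \(c,\delta>0\). Let \(h\) be a
Borel field of positive definite quadratic forms with \(h(v)\leq c^2|v|^2\) a.e.\ on
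\(O\). Then there are a compact set \(K\subseteq O\) with \(\mm(O\setminus K)<\delta\)
and a \(cL_0\)-Lipschitz map \(\Psi\colon\X\to\ell^2\), vanishing outside \(O\), such
that \(|\Psi|\leq\delta\) everywhere and \(|\d\Psi|^2=h\) a.e.\ on \(K\).
\end{lemma}
\begin{proof}
By scaling we can assume \(c=1\).\\
\textsc{Step 1.} Suppose that \(h\) is only given on a Borel set \(E\subseteq O\).
By Lusin's theorem, all of \(E\) but a part of arbitrarily small measure is covered by
finitely many disjoint compact sets \(K_l\subseteq E\) with the following property:
\(K_l\) lies in one chart \(E_i\), and there are constant covectors \(\xi_{l,a}\), with
\(a\leq k_i\), such that
\[
\tfrac12h_x\leq\sum_a\xi_{l,a}^2\leq\tfrac34h_x\quad\text{ for every }x\in K_l.
\]
In particular \(|\xi_{l,a}|_x<1\). By Lemma \ref{lem:basic} ii), after passing to
smaller compact pieces we can assume that \(\xi_{l,a}\circ\varphi_i\) agrees on \(K_l\)
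with a \(1\)-Lipschitz function \(f_{l,a}\colon\X\to\R\). Take Lipschitz cut-off
functions \(\chi_l\colon\X\to[0,1]\), equal to \(1\) near \(K_l\), with disjoint compact
supports in \(O\). Let \(\Psi^1\) be the map with coordinates
\[
R^{-1}\chi_l\cos(Rf_{l,a}),\qquad R^{-1}\chi_l\sin(Rf_{l,a}).
\]
For \(R\) large, \(\Psi^1\) is as small as we wish in the uniform norm, and it is
\(2\sqrt k\)-Lipschitz because \(\X\) is geodesic. On \(K_l\) we have
\(|\d\Psi^1|^2=\sum_a\xi_{l,a}^2\) a.e. Hence
\(\frac14h\leq h-|\d\Psi^1|^2\leq\frac12h\) a.e.\ on \(K^1\coloneqq\bigcup_lK_l\).\\
\textsc{Step 2.} Apply \textsc{Step 1}, suitably rescaled, to \(h-|\d\Psi^1|^2\) on
\(K^1\), and continue in the same way. We obtain decreasing compact sets \(K^m\) and
maps \(\Psi^m\) with squared Lipschitz constants at most \(4k\,2^{1-m}\), such that
\(0<h-\sum_{l\leq m}|\d\Psi^l|^2\leq2^{-m}h\) a.e.\ on \(K^m\). If the errors in measure
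and the uniform norms are chosen small enough, then \(K\coloneqq\bigcap_mK^m\) and
\(\Psi\coloneqq(\Psi^m)_m\) have the stated properties.
\end{proof}

\subsection{Realisation theorem and its consequences}
\begin{proof}[Proof of Theorem \ref{thm:main}]
Multiplying \(g\) by a constant (and rescaling \(\sfd'\) at the end), we can assume that
\(|v|\leq|v|_g\leq\Lambda|v|\). Define \(A\) by \(A^2=1+2L_0^2\Lambda^2\), and let
\((\eps_j)_j\) be the corresponding sequence.\\
\textsc{Construction.} We recursively build a thin filtration \((U_j)_j\) and maps
\(\Theta_j,\Psi_j\colon\X\to\ell^2\). Both maps will vanish outside \(U_j\) and be
bounded by \(2^{-j}\). The map \(\Theta_j\) will be \(\frac12\)-Lipschitz, and
\(\Psi_j\) will be \(L_0\Lambda A^j\)-Lipschitz.

Suppose that \(U_j\) and the maps of index less than \(j\) are given. Take a Whitney
covering of \(U_j\), namely a family of balls \(B_{r_z}(z)\) with
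\[
r_z=\tfrac1{10}\min\big\{2^{-j},{\rm dist}(z,\X\setminus U_j)\big\},
\]
such that the balls \(B_{r_z/2}(z)\) cover \(U_j\). We can take the family locally
finite in \(U_j\), with overlap bounded by a number \(M\) that depends only on the
doubling constant. With \(c_1\coloneqq(8M)^{-1/2}\), define
\[
\Theta_j\coloneqq\big(c_1\,(r_z-\sfd(\cdot,z))^+\big)_z,\qquad
h_j\coloneqq A^{2j}|\cdot|_g^2-\sum_{l\leq j}|\d\Theta_l|^2-\sum_{l<j}|\d\Psi_l|^2.
\]
The choice of \(A\) gives \(\frac{j+1}4+L_0^2\Lambda^2\sum_{l<j}A^{2l}<A^{2j}\).
Thus \(h_j\) is positive definite a.e., and \(h_j\leq\Lambda^2A^{2j}|\cdot|^2\).

Shrink each Whitney ball to a radius in \((r_z/2,r_z)\) whose sphere is \(\mm\)-null.
Enumerate these balls, and remove from each one the closures of the previous ones.
We obtain disjoint open sets \(O_l\) that cover almost all of \(U_j\). Apply Lemma
\ref{lem:Nash} to \(h_j\) in each non-empty \(O_l\), so as to get compact sets \(K_l\)
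with \(\mm(O_l\setminus K_l)<C_\mm^{-2}\eps_j\,\mm(O_l)\), where \(C_\mm\) is the
doubling constant. Let \(\Psi_j\) be the sum of the resulting maps. It has the required
Lipschitz constant, because \(\X\) is geodesic and the \(O_l\) are disjoint. By inner
regularity, we can assume that \(K_l\) lies in \(\bigcup_iE_i\) and avoids the set \(N\)
of Lemma \ref{lem:basic}. We can also assume that, at \emph{every} point of \(K_l\), all
coordinates constructed so far are differentiable and
\begin{equation}\label{eq:exact}
\sum_{m\leq j}\big(|\d\Theta_m|^2+|\d\Psi_m|^2\big)=A^{2j}|\cdot|_g^2.
\end{equation}
The set \(U_{j+1}\coloneqq U_j\setminus\bigcup_lK_l\) is open, by local finiteness.
If \(r\geq1\) or \(B_r(x)\not\subseteq U_j\), then every \(O_l\) that meets \(B_r(x)\)
lies in \(B_{4r}(x)\). This gives \eqref{eq:thin} and completes the recursion.

The map \(\Phi\coloneqq(\Theta_j,\Psi_j)_{j\geq0}\colon\X\to\ell^2\) is continuous.\\
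\textsc{Length of curves.} We claim that
\begin{equation}\label{eq:length}
\int_\gamma w\leq{\rm L}(\Phi\circ\gamma)\leq\Lambda\int_\gamma w
\quad\text{ for every rectifiable curve }\gamma.
\end{equation}
Parametrise \(\gamma\) by arc length. The length of \(\Phi\circ\gamma\) is the supremum
of the lengths of its projections onto finitely many coordinates. Hence it equals
\(\int S\,\d t\), where \(S(t)^2\coloneqq\sum_a|(\Phi_a\circ\gamma)'_t|^2\). The maps of
index larger than \(j\) vanish on \(\{n=j\}\). So \eqref{eq:exact} and Lemma
\ref{lem:basic} i) give
\[
S(t)=w(\gamma_t)\,|\dot\gamma_t|_g\in\big[w(\gamma_t),\Lambda w(\gamma_t)\big]
\quad\text{ for a.e.\ }t\text{ with }n(\gamma_t)<\infty.
\]
It remains to show that \(S(t)=\infty\) for a.e.\ \(t\) with \(n(\gamma_t)=\infty\).

If not, there are a compact set \(I\) of such times, with \(\mathcal L^1(I)>0\), and a
number \(\delta>0\), such that \(S(t)<\infty\) and \(\sfd(\gamma_t,\gamma_{t+s})\geq s/2\)
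for all \(t\in I\) and \(s\in[0,\delta]\). Let \(2^{-j}<\delta\) and \(t\in I\). Then
\(\gamma_t\in B_{r_z/2}(z)\) for some Whitney ball of \(U_j\), and
\(\gamma_{t+3r_z}\notin B_{r_z}(z)\). Looking at the coordinate \(z\), we see that the
average of \(|(\Theta_j\circ\gamma)'|\) on \([t,t+3r_z]\) is at least \(c_1/6\).
The \(5r\)-covering lemma yields
\[
\int_{\{{\rm dist}(\cdot,I)\leq2^{-j}\}}|(\Theta_j\circ\gamma)'_t|\,\d t
\geq\frac{c_1}{30}\,\mathcal L^1(I).
\]
On the other hand, the integrands are bounded by \(1/2\), and they tend to \(0\) a.e.\ on
\(I\) because \(S<\infty\) there. Thus the left hand side tends to \(0\) as
\(j\to\infty\). This contradiction proves \eqref{eq:length}.\\
\textsc{The distance.} Let \(\sfd'(x,y)\) be the infimum of
\({\rm L}(\Phi\circ\gamma)\) over all \(\sfd\)-rectifiable curves from \(x\) to \(y\).
It has approximate midpoints, and it satisfies \eqref{eq:comparison} by
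\eqref{eq:length} and Lemma \ref{lem:weighted_length}. So Proposition
\ref{prop:deformation} applies. The \(A_1\) property of \(w^s\) for \(s>0\) is the first
estimate in \eqref{eq:weight}.\\
\textsc{Hilbertianity.} The map \(\Phi\) is \(1\)-Lipschitz for \(\sfd'\). Since
\(\sfd'\geq\sfd\), every \(\sfd'\)-rectifiable curve \(\gamma\) is \(\sfd\)-rectifiable,
and by the definition of \(\sfd'\) its \(\sfd'\)-length is at most
\({\rm L}(\Phi\circ\gamma)\). Hence \(\Phi\) preserves the \(\sfd'\)-length of these
curves. By Proposition \ref{prop:embedding}, \((\X,\sfd')\) is universally
infinitesimally Hilbertian.\\
\textsc{The norm.} Apply \eqref{eq:isometry} to the derivations \(\b_v\) on the PI space
\((\X,\sfd',\mm)\). This gives \(|v|'=|\d\Phi(v)|\) a.e. The differentials of the maps
of index larger than \(j\) vanish a.e.\ on \(\{n=j\}\), so \eqref{eq:conformal} follows
from \eqref{eq:exact}.
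\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:Beltrami}]
Take \(\sfd'\) from Theorem \ref{thm:main}. Apply Kirchheim's theorem \cite{Kir94} to
the identity map on each set \(F_j\), and use density points as in Remark
\ref{rmk:same_bundle}. For a.e.\ \(x\) we get a norm \(\|\cdot\|_x\) such that
\(\sfd'(x,\exp_xv)=\|v\|_x+o(|v|)\). Its dual norm computes \(\lip'\) of smooth functions
at \(x\). Therefore \(\|\cdot\|_x=|\cdot|'_x=w(x)|\cdot|_{g(x)}\).

A uniformly quasiconformal group on \(\mathbb S^k\) preserves a bounded measurable
conformal structure \cite{Tuk86}, which we take as \(g\). The last claim follows, since
quasiconformal maps and their inverses are differentiable a.e.\ and preserve null sets.
\end{proof}

\begin{remark}{\rm
Suppose \(p\leq2\). By \eqref{eq:conformal} and Theorem \ref{thm:Cheeger} ii), the weak
gradient \(|Df|\) of the PI space \((\X,\sfd',w^2\mm)\) satisfies
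\[
\int|Df|^2\,w^2\,\d\mm=\int|\d f|_g^2\,\d\mm
\]
for all boundedly supported \(\sfd'\)-Lipschitz functions \(f\). Thus every uniformly
elliptic Dirichlet integral on \(\X\) becomes, after an \(A_1\) change of the reference
measure, the Sobolev energy of a PI space.
}\end{remark}

\section{Sharpness: failure of the bi-Lipschitz statement}
\subsection{Construction of the tubes}
We first reduce Theorem \ref{thm:sharp} to the case in which the norms \(|\cdot|_x\) are
Euclidean. Apply Theorem \ref{thm:main} with the gauge
\(\omega_1\coloneqq\sqrt\omega\), and let \(C\) be the constant in Definition
\ref{def:deformation} i) for the resulting distance. Set
\(\omega_2(t)\coloneqq\omega_1\big(\max\{1,(t/C)^{2/3}\}\big)\). Then any
\(\omega_2\)-deformation of that distance is an \(\omega\)-deformation of \(\sfd\).

So let the norms \(|\cdot|_x\) be Euclidean, and let \(\Omega\neq\emptyset\) be a bounded
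open set on which \(\dim\T_x\X\geq2\) a.e. Fix \(\lambda\in[1/2,1)\) with
\(\lambda^{-3}\leq1+\eps\), and let \((\eps_j)_j\) correspond to \(A=\lambda\). Put
\(\eta_m\coloneqq2^{-m}\eta_0\), where \(\eta_0>0\) is so small that
\[
\Pi\coloneqq\prod_{m\geq1}(1+4\eta_m)\leq2\quad\text{ and }\quad1-32\,\eta_0\geq\lambda\Pi.
\]

We construct a tree of open sets, called \emph{tubes}, by adding finitely many of them
at each stage \(m\geq1\). Each tube \(P\) has a level \(j(P)\) and a \(1\)-Lipschitz
function \(u_P\). For an absolutely continuous curve \(\gamma\) we write
\[
N_P(\gamma,t)\coloneqq\max\big\{|(u_P\circ\gamma)'_t|,\,\lambda|\dot\gamma_t|\big\}.
\]
The root is \(\Omega\), with level \(0\) and \(u_\Omega=0\). Tubes are numbered
\(0,1,2,\ldots\) in order of creation. A \emph{test} is a triple made of the number of a
tube, the index \(i\) of a chart, and an open ball \(W\subseteq\R^{k_i}\) with rational
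centre and radius. Fix a sequence in which every test occurs infinitely often.

At stage \(m\), consider the \(m\)-th test. If its tube does not exist yet, do nothing.
Otherwise write the test as \((P,i,W)\). We call \emph{needle} an absolutely continuous
curve \(\sigma\colon[0,1]\to\X\) such that, with
\(\ell\coloneqq\sfd(\sigma_0,\sigma_1)\), the following hold:
\begin{itemize}
\item[\(\rm a)\)] \(0<\ell\leq2^{-m}\), and \(B_\sigma\coloneqq B_{4\ell}(\sigma_0)\)
lies in \(P\) and avoids the closures of the children of \(P\) constructed so far.
\item[\(\rm b)\)] \(\int_0^1N_P(\sigma,t)\,\d t\leq(1+\eta_m)\lambda\ell\). In
particular, \({\rm L}(\sigma)\leq(1+\eta_m)\ell\).
\item[\(\rm c)\)] \(\big(\varphi_i(\sigma_1)-\varphi_i(\sigma_0)\big)/\ell\in W\).
\item[\(\rm d)\)] For every \(\delta>0\) there is a plan concentrated on curves of length
at most \((1+\eta_m)\ell\) whose uniform distance from \(\sigma\) is less than \(\delta\).
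\end{itemize}
Let \(G_m\) be the union of all the balls \(B_\sigma\). By the \(5r\)-covering lemma we
can select finitely many needles, with disjoint balls, such that
\begin{equation}\label{eq:cover}
\mm\Big(G_m\setminus\bigcup_{\sigma\text{ selected}}5B_\sigma\Big)\leq2^{-m}.
\end{equation}
Each selected needle gives a child \(T\) of \(P\), namely the open
\(\delta\)-neighbourhood of its image, for some \(\delta\leq\eta_m\ell\) to be chosen.
Note that \(\bar T\subseteq B_{2\ell}(\sigma_0)\). We set
\[
j(T)\coloneqq j(P)+1,\qquad u_T\coloneqq\sfd(\sigma_0,\cdot),\qquad
\ell_T\coloneqq\ell,\qquad\eta_T\coloneqq\eta_m.
\]
We also fix a plan \(\ppi_T\) as in d) for this \(\delta\). The measure
\(\nu_T\coloneqq\int\gamma_*(|\dot\gamma_t|\,\d t)\,\d\ppi_T(\gamma)\) is finite,
concentrated on \(T\), and absolutely continuous with respect to \(\mm\).

The image of \(\sigma\) is \(\mm\)-null by Theorem \ref{thm:Cheeger} iii), since a
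rectifiable curve in \(\R^{k'}\) is Lebesgue-null for \(k'\geq2\). Therefore, if \(T\)
has number \(l\), we can choose \(\delta\) so small that
\begin{equation}\label{eq:small}
\mm(\bar T)\leq2^{-l}C_\mm^{-2}\,\eps_{j(P)}\,\mm\big(B_\ell(\sigma_0)\big),\qquad
\nu_P(\bar T)\leq2^{-l}\eta_P\ell_P\;\text{ if }P\text{ is not the root}.
\end{equation}
This completes stage \(m\).

Tubes of the same level are disjoint. Let \(U_0\coloneqq\X\), and for \(j\geq1\) let
\(U_j\) be the union of the tubes of level \(j\). This is a thin filtration. Indeed,
suppose that \(r\geq1\) or \(B_r(x)\not\subseteq U_j\), and that \(B_r(x)\) meets a tube
of level \(j+1\) with needle \(\sigma\). Then \(r\geq\ell\) by a), so that
\(B_\ell(\sigma_0)\subseteq B_{4r}(x)\). Now \eqref{eq:thin} follows by summing the first
bound in \eqref{eq:small}.

The \emph{core} \(P^\circ\) of a tube \(P\) is what remains of \(P\) after removing the
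closures of all its children. On \(P^\circ\) we have \(n=j(P)\). By \eqref{eq:small},
\begin{equation}\label{eq:core}
\mm(\Omega^\circ)>0,\qquad\nu_T(\X\setminus T^\circ)\leq\eta_T\ell_T\;
\text{ for every tube }T\text{ other than the root}.
\end{equation}
We say that \(v\in\T_x\X\) is \emph{transversal} in \(P\) if \(|v|_x=1\) and
\(|\d_xu_P(v)|<\lambda\). The next lemma shows that children are found in all
transversal directions.

\begin{lemma}\label{lem:needles}
Let \((P,i,W)\) be a test. Let \(E\subseteq P^\circ\cap E_i\) be a Borel set at each
point of which \(W\) contains a vector that is transversal in \(P\). Then for
\(\mm\)-a.e.\ \(x\in E\) there are children of \(P\), created at arbitrarily late stages
with this test, whose needles satisfy \(\sfd(x,\sigma_0)<20\,\ell\).
\end{lemma}
\begin{proof}
By \eqref{eq:cover} and the Borel--Cantelli lemma, it is enough to show that
\(\mm(E\setminus G_m)=0\) for each stage \(m\) with this test at which \(P\) exists.
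Suppose not. By Lusin's theorem there is a compact set \(K\subseteq E\setminus G_m\) of
positive measure on which \(|\cdot|_x\) and \(\d_xu_P\) are continuous. Take \(x_0\) in
the support of \(\mm|_K\), a transversal vector \(v_0\in W\) at \(x_0\), and put
\(\xi\coloneqq\langle v_0,\cdot\rangle_{x_0}\).

At \(x_0\), the only unit vector with \(\xi(v)=1\) is \(v_0\). Hence, after intersecting
\(K\) with a small ball around \(x_0\), there is \(c\in(0,1)\) such that the following
holds for all \(x\in K\): we have \(|\xi|_x>c\), and every unit vector \(v\in\T_x\X\)
with \(\xi(v)>c\) is transversal and belongs to \(W\).

Apply Lemma \ref{lem:basic} iii) to \(\xi\circ\varphi_i\), and then Fubini's theorem. We
find a plan \(\ppi\), a time \(t<1\), and a set of curves of positive \(\ppi\)-measure
for which \(\gamma_t\in K\), the metric speed at \(t\) exists and is positive,
\(\dot\gamma_t/|\dot\gamma_t|\) is a transversal vector in \(W\), and \(t\) is a Lebesgue
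point of \(N_P(\gamma,\cdot)\). For these curves \(N_P(\gamma,t)=\lambda|\dot\gamma_t|\).
Thus for all small \(s>0\) the arc \(\gamma|_{[t,t+s]}\), reparametrised on \([0,1]\),
satisfies a), c), and also b) with \(\eta_m/2\) in place of \(\eta_m\).

Fix one \(s\) that works for a set of curves of positive measure. The normalised law of
the corresponding arcs is a plan. Pick one of these arcs \(\sigma\) in the support of the
plan. The arcs that are \(\delta\)-close to \(\sigma\) have length at most
\((1+\eta_m/2)(\ell+2\delta)\), so \(\sigma\) satisfies d) as well. Then \(\sigma\) is a
needle and \(\sigma_0\in K\cap G_m\), which is a contradiction.
\end{proof}

\subsection{The deformed distance}
For an absolutely continuous curve \(\gamma\), put
\(S_m(\gamma,t)\coloneqq\lambda^{j(P)}N_P(\gamma,t)\). Here \(P\) is the deepest tube
containing \(\gamma_t\) among those existing after stage \(m\), or the root if there is
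none. Note that
\[
\lambda^{j(P)+1}|\dot\gamma_t|\leq S_m(\gamma,t)\leq\lambda^{j(P)}|\dot\gamma_t|,
\]
so \(S_m\leq S_{m-1}\). Let \(\sfd_m(x,y)\) be the infimum of
\(\int S_m(\gamma,t)\,\d t\) over curves from \(x\) to \(y\), and set
\(\sfd'\coloneqq\lim_m\sfd_m\). As a decreasing limit of length distances, \(\sfd'\)
satisfies the triangle inequality and has approximate midpoints. We must check that the
tubes do not create long shortcuts.

\begin{lemma}\label{lem:no_shortcuts}
For all \(x\neq y\), with \(r\coloneqq\sfd(x,y)\), it holds that
\(\lambda^3\rho(x,r)\leq\sfd'(x,y)\leq\rho(x,r)\).
\end{lemma}
\begin{proof}
Let \(j\coloneqq n(x,r)\). If \(j\geq1\), then the connected set \(B_r(x)\) lies in a
single tube of level \(j\). In any case, a geodesic from \(x\) to \(y\) gives the upper
bound.

For the lower bound, put \(\hat S_m\coloneqq\min\{S_m,\lambda^{j+2}|\dot\gamma|\}\) and
\(\Pi_m\coloneqq\prod_{l=1}^m(1+4\eta_l)\). Starting from
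\(f_0\coloneqq\lambda^{j+2}\sfd(x,\cdot)\), we construct Lipschitz functions \(f_m\) such
that
\begin{equation}\label{eq:calibration}
|(f_m\circ\gamma)'|\leq\Pi_m\hat S_m\;\text{ a.e.\ along every curve},\qquad
|f_m-f_{m-1}|\leq16\,\eta_m\lambda^{j+2}r\;\text{ at }x\text{ and }y.
\end{equation}
This is enough, since it gives
\(\Pi\,\sfd_m(x,y)\geq f_m(y)-f_m(x)\geq(1-32\,\eta_0)\lambda^{j+2}r\).

If stage \(m\) creates no tubes of level larger than \(j+1\), then
\(\hat S_m=\hat S_{m-1}\) and we take \(f_m\coloneqq f_{m-1}\). Otherwise its tube \(P\)
has level at least \(j+1\). Put \(\kappa\coloneqq\lambda^{j(P)+1}\leq\lambda^{j+2}\) and
\(f\coloneqq f_{m-1}/\Pi_{m-1}\). We modify \(f\) separately in each of the disjoint
balls \(B_\sigma\), where it holds that
\[
\kappa|\dot\gamma|\leq\hat S_{m-1}\leq\kappa\lambda^{-1}N_P\leq2\kappa|\dot\gamma|.
\]
Let \(T\) be the tube of \(\sigma\), and let
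\(s(t)\coloneqq\lambda^{-1}\int_0^tN_P(\sigma,\cdot)\). Then \(f\circ\sigma=\psi\circ s\)
for some \(\kappa\)-Lipschitz function \(\psi\colon\R\to\R\). The function
\(s-u_T\circ\sigma\) is non-decreasing, and by b) it takes values in \([0,\eta_m\ell]\).
Hence \(|f-\psi\circ u_T|\leq\kappa\eta_m\ell\) on the image of \(\sigma\). Every point of
\(T\) is joined to that image by a geodesic in \(T\) of length less than \(\eta_m\ell\).
Therefore
\[
|f-\psi\circ u_T|\leq\theta\coloneqq4\kappa\eta_m\ell\quad\text{ on }T.
\]
Let \(\chi\colon\X\to[0,1]\) be \(\ell^{-1}\)-Lipschitz, equal to \(1\) on
\(B_{2\ell}(\sigma_0)\) and to \(0\) outside \(B_{3\ell}(\sigma_0)\). Replace \(f\) by
\[
\tilde f\coloneqq(1-\chi)f+\chi\,\max\big\{f-\theta,\min\{\psi\circ u_T,f+\theta\}\big\}.
\]
In \(B_\sigma\), the derivatives of both \(f\) and \(\psi\circ u_T\) along curves are
bounded by \(\hat S_{m-1}\). Thus
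\[
|(\tilde f\circ\gamma)'|\leq\hat S_{m-1}+\theta\ell^{-1}|\dot\gamma|
\leq(1+4\eta_m)\hat S_{m-1}.
\]
Outside the new tubes we have \(\hat S_m=\hat S_{m-1}\). On \(T\) we have
\(\tilde f=\psi\circ u_T\), so that \(|(\tilde f\circ\gamma)'|\leq\kappa N_T=\hat S_m\).
Hence \(f_m\coloneqq\Pi_{m-1}\tilde f\) satisfies the first bound in
\eqref{eq:calibration}.

Finally, \(B_r(x)\) contains a point outside \(U_{j+1}\), while
\(B_\sigma\subseteq U_{j+1}\). So if \(x\) or \(y\) lies in \(B_{3\ell}(\sigma_0)\), then
\(\ell\leq2r\). Since \(|f_m-f_{m-1}|\leq2\theta\) on that ball, the second bound follows.
\end{proof}

\subsection{The obstruction and its consequences}
\begin{proof}[Proof of Theorem \ref{thm:sharp}]
By Lemma \ref{lem:no_shortcuts} and Proposition \ref{prop:deformation}, \(\sfd'\) is an
\(\omega\)-deformation of \(\sfd\). The same lemma gives
\(\lambda^{n+3}|v|\leq|v|'\leq\lambda^n|v|\) a.e., which proves i).

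To prove ii), suppose that \(\sfd''\) is bi-Lipschitz equivalent to \(\sfd'\) and that
\(|\cdot|''\) is Euclidean almost everywhere. For some \(L\geq1\) we have
\begin{equation}\label{eq:L}
\sfd''\leq L\sfd,\qquad L^{-1}\lambda^n|v|\leq|v|''\leq L\lambda^n|v|\quad\mm\text{-a.e.}
\end{equation}
Say that \(\beta>0\) is \emph{attained at level \(j\)} if there is a tube \(P\) of level
\(j\) such that, on a subset of \(P^\circ\) of positive measure, some transversal vector
satisfies \(|v|''>\beta\lambda^{j+1}\). Let \(\beta_j\) be the supremum of these numbers.
By \eqref{eq:core} and \eqref{eq:L}, some \(\beta\) is attained at level \(0\), and no
number larger than \(L/\lambda\) is attained at any level. We reach a contradiction by
proving inductively that
\begin{equation}\label{eq:gain}
\beta_{j+1}^2\geq\beta_j^2+(\lambda^{-1}-1)^2L^{-2}\quad\text{ for every }j\geq0.
\end{equation}
\textsc{Step 1: a stretched needle.} Let \(\beta\) be attained in a tube \(P\) of level
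\(j\). As there are only countably many choices, we can find a chart \(E_i\), a rational
covector \(\xi\), a rational ball \(W\) on which \(\xi>\beta\lambda^{j+1}\), and a Borel
set \(E\subseteq P^\circ\cap E_i\) of positive measure, such that at each \(x\in E\) we
have \(|\xi|''_x<1\) and \(W\) contains a transversal vector. Put
\(f\coloneqq\xi\circ\varphi_i\). By Lemma \ref{lem:basic} ii) for \(\sfd''\), after
shrinking \(E\) there is \(r>0\) such that \(|f(y)-f(z)|\leq\sfd''(z,y)\) for all
\(z\in E\) and \(y\in B_r(z)\).

Take a density point \(x\) of \(E\) at which Lemma \ref{lem:needles} applies. It gives a
sequence of children \(T\) of \(P\), with needles \(\sigma\), along which
\(\ell=\ell_T\to0\) and \(\eta=\eta_T\to0\). Since \(\sfd(x,\sigma_0)<20\,\ell\) and
\(\mm\) is doubling, there are points \(z\in E\) with \(\sfd(z,\sigma_0)=o(\ell)\). By c),
\begin{equation}\label{eq:stretched}
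\beta\lambda^{j+1}\ell<f(\sigma_1)-f(\sigma_0)\leq\sfd''(z,\sigma_1)+o(\ell)
\leq\sfd''(\sigma_0,\sigma_1)+o(\ell).
\end{equation}
\textsc{Step 2: a stretched vector in the child.} Let \(M_T\) be the essential supremum
of \(\max_{|v|=1}|v|''\) over \(T^\circ\). The function
\(F\coloneqq\sfd''(\sigma_0,\cdot)\) is \(L\)-Lipschitz for \(\sfd\), and
\(|\d F|''\leq1\) a.e. Almost every curve of a plan spends no time in a given null set.
Hence for \(\ppi_T\)-a.e.\ \(\gamma\) we have
\[
\sfd''(\sigma_0,\sigma_1)-2L\eta\ell\leq F(\gamma_1)-F(\gamma_0)
\leq\int_0^1|\dot\gamma_t|''\,\d t.
\]
Integrating with respect to \(\ppi_T\) and using d) and \eqref{eq:core}, we get
\(\sfd''(\sigma_0,\sigma_1)\leq M_T(1+\eta)\ell+3L\eta\ell\). Fix any
\(\beta'\in(0,\beta)\). By \eqref{eq:stretched}, some child \(T\) has
\(M_T>\beta'\lambda^{j+1}\). So on a subset of \(T^\circ\) of positive measure there is a
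vector \(v\) with \(|v|=1\) and \(|v|''>\beta'\lambda^{j+1}\).\\
\textsc{Step 3: the parallelogram rule.} At almost every point of this subset the tangent
space has dimension at least two, so there is \(e\in\ker\d u_T\) with \(|e|=1\). Fix
\(R>1/\lambda\), and choose \(s_\pm>0\) with \(|v\pm s_\pm e|=R\). Then
\(s_\pm\geq R-1\). The vectors \(v_\pm\coloneqq(v\pm s_\pm e)/R\) are transversal in
\(T\), because \(|\d u_T(v_\pm)|\leq1/R<\lambda\). Since \(|\cdot|''\) is Euclidean,
\eqref{eq:L} gives
\[
R^2\,\frac{s_-\big(|v_+|''\big)^2+s_+\big(|v_-|''\big)^2}{s_++s_-}
=\big(|v|''\big)^2+s_+s_-\big(|e|''\big)^2
>\lambda^{2(j+1)}\big(\beta'^2+(R-1)^2L^{-2}\big).
\]
It follows that \(\beta_{j+1}^2\geq(R\lambda)^{-2}\big(\beta'^2+(R-1)^2L^{-2}\big)\).
Letting \(R\searrow1/\lambda\), \(\beta'\nearrow\beta\) and \(\beta\nearrow\beta_j\), we
obtain \eqref{eq:gain}. This proves ii).\\
\textsc{Step 4: the case \(p\leq2\).} On an infinitesimally Hilbertian space, minimal
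\(2\)-weak upper gradients obey the parallelogram rule almost everywhere \cite{Gig15}.
If \((\X,\sfd'',\mm)\) were such a space, then Theorem \ref{thm:Cheeger} ii) would make
\(|\cdot|''\) Euclidean a.e., against ii). Finally, let \(\iota\) be a bi-Lipschitz
embedding of \((\X,\sfd')\) into a universally infinitesimally Hilbertian space, and let
\(\sfd''\) be the pulled-back distance. The Sobolev space of the Radon measure
\(\iota_*\mm\) depends only on its support \(\iota(\X)\). So \((\X,\sfd'',\mm)\) would be
infinitesimally Hilbertian, which we have just excluded.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:plane}]
Perform the above construction on the Euclidean plane, with \(p=2\). By Proposition
\ref{prop:deformation}, the measure \(w^2\mathcal L^2\) is Ahlfors \(2\)-regular for
\(\sfd'\) and supports a \(2\)-Poincar\'e inequality. If \(\sfd''\) is bi-Lipschitz
equivalent to \(\sfd'\), then its Hausdorff measure \(\mathcal H^2\) is comparable to
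\(w^2\mathcal L^2\). It therefore supports the same inequality and has the same null sets
as \(\mathcal L^2\). We conclude as in \textsc{Step 4} above.
\end{proof}

\end{document}
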